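# Diffusion in Disordered Lattices with Integer and Non-Integer Nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the diffusion coefficient of the disordered Schrödinger lattice with nonlinearity $\beta|\psi|^{2\alpha}\psi$ depends on the density $\rho$ and the index $\alpha$. The coefficient is defined by the Green–Kubo formula for the exact dynamics, over a time $\tau$ up to the nonlinear time $T=1/(\alpha|\beta|\rho^\alpha)$. For every disorder strength and every real $\alpha>0$, we prove that it equals $\beta^2\rho^{2\alpha}(\sin^2\pi\alpha+\alpha^2/\tau)$ up to a factor $T^{o(1)}$. At $\tau=T$ the index of nonlinear diffusion is therefore $2\alpha$ for non-integer $\alpha$ and $3\alpha$ for integer $\alpha$. As $\alpha\to0$, the coefficient vanishes like $\alpha^{2+o(1)}$. The limit of infinite time is not covered.

---

A random potential, however weak, stops the propagation of linear waves in one dimension [1,2]. Nonlinearity couples the localized modes, and simulations then show a subdiffusive expansion of wave packets [3,4]. Mulansky and Pikovsky [5] described this expansion by a nonlinear diffusion equation and measured how its exponent varies with the power of the nonlinearity (see also [6,7]).

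The density dependence of the diffusion coefficient has been treated by kinetic theory in the cubic case [8], and heuristically for fractional powers [9]. For the cubic lattice it is expected to fall below every power law at very low density [10]. Rigorous work supports this expectation. It includes long-time localization at weak hopping [11], bounds on Green–Kubo integrals [12,13], and slow decay of the packet maximum in chains without linear hopping [14]. The closest result [13] treats the quartic Klein–Gordon chain at fixed hopping, by a method that does not apply to the Schrödinger lattice. These theorems all bound transport from above, for polynomial nonlinearities. We know of no rigorous lower bound on the diffusion coefficient, and of no rigorous determination of it for non-integer powers.

Here we prove upper and lower bounds with matching exponents, for all powers and at fixed hopping. They show that integer and non-integer powers obey different laws.

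The model is that of [5]:
$$
i\dot\psi_n=(H\psi)_n+\beta|\psi_n|^{2\alpha}\psi_n,\qquad (H\psi)_n=V_n\psi_n+\psi_{n-1}+\psi_{n+1}. \tag{1}
$$
There are $N$ sites with Dirichlet boundary conditions, and the $V_n$ are independent and uniform in $[-W/2,W/2]$. The eigenvalues $E_k$ of $H$ are simple, and its normalized eigenvectors $\Phi_k$ are taken real. We write $U(t)=e^{-itH}$, and $\delta_n$ for the unit vector at site $n$.

The phenomenological description is
$$
\partial_t\rho=\partial_x\big(D(\rho)\,\partial_x\rho\big),\qquad D(\rho)\propto\rho^a, \tag{2}
$$
which gives a packet of width $t^\nu$ with $\nu=1/(2+a)$. Three candidates were compared in [5]:

- **A)** $a=2\alpha$, strong stochasticity [4];
- **B)** $a=3\alpha$, weak stochasticity [3];
- **C)** $a=4\alpha$, very weak stochasticity [4].

The simulations of [5] disfavored A and could not separate B from C. The arguments for B and C rest on the rarity of resonances within the nonlinear frequency shift. The relevant time is thus the inverse of this shift,
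$$
T=\frac1{\alpha|\varepsilon|},\qquad \varepsilon=\beta\rho^\alpha .
$$
The factor $\alpha$ appears because a uniform frequency shift has no effect.

To define $D$ microscopically, put $\psi=\sqrt\rho\,z$ with independent standard complex Gaussians $z_n$. This state is invariant, since (1) conserves norm and phase volume. Its average is denoted by $\langle\cdot\rangle$, with $\|F\|^2=\langle F^2\rangle$. The symbols $\mathbb P,\mathbb E$ refer to the potential.

Let $N=3L$, and let $I$ be the middle third of the lattice. Call a real symmetric matrix $A$ *admissible* if $A\delta_n=0$ to the left of $I$ and $A\delta_n=\delta_n$ to its right. Then $Q_A=(z,Az)$ is the norm in the right third plus an arbitrary real symmetric form inside $I$. With $J_A=\dot Q_A$, set
$$
\sigma_\tau(A)=\int_0^\infty e^{-t/\tau}\langle J_A(t)J_A(0)\rangle\,dt,\qquad D_\tau=L\inf_{A\ \rm admissible}\sigma_\tau(A). \tag{3}
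$$
The evolution here is the full nonlinear one. If the mean square increment of $Q_A$ is $2\sigma t$, then $\sigma_\tau=\sigma$.

The infimum is the usual Dirichlet principle. In a chain of conductances $\kappa_n$, a profile $q_n$ rising from 0 to 1 gives $\sum\kappa_n(q_{n+1}-q_n)^2$, whose minimum is the series conductance. The infimum discards norm that merely oscillates within a localized mode or an isolated resonance.

**Theorem.** *For any $W>0$ and $\alpha_0>0$ there are constants $C,T_0$ with the following property. Let $0<\alpha\le\alpha_0$, $T\ge T_0$, $1\le\tau\le T$ and $L\ge(\ln T)^3$. Then, with probability at least $1-1/T$,*
$$
e^{-C\sqrt{\ln T}}\ \le\ \frac{D_\tau}{\beta^2\rho^{2\alpha}\left(\sin^2\pi\alpha+\alpha^2/\tau\right)}\ \le\ (\ln T)^C . \tag{4}
$$

The mechanism is as follows. For integer $\alpha$, the nonlinearity couples a bounded number of waves at a time, and most places contain no resonance. For non-integer $\alpha$, it couples any number $2p$ of waves already at first order in $\beta$, with an amplitude that decays only as a power of $p$. We will show that $p=e^{C\sqrt{\ln T}}$ suffices to make almost every site conduct.

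In the proof, $c$ and $C$ are positive constants that depend only on $W$ and $\alpha_0$, and $T$ is large. We first collect three tools.

The first is an expansion of the current. After a global phase rotation, (1) becomes $i\dot z=Hz+\varepsilon h'(|z|^2)z$, with $h(x)=x^{1+\alpha}/(1+\alpha)-x$. Its generator is skew-adjoint and equals
$$
\mathcal G=\partial_H+\varepsilon\mathcal N,\qquad \mathcal N=-\sum_n(|z_n|^{2\alpha}-1)\frac{\partial}{\partial\theta_n},
$$
where $\theta_n=\arg z_n$ and $\partial_AF=\frac d{ds}F(e^{-isA}z)|_{s=0}$. Direct differentiation gives $\mathcal NQ_A=-\partial_A\sum_nh(|z_n|^2)$.

Expand $h$ in Laguerre polynomials $\mathsf L_p$. The terms $p=0,1$ involve only the total norm and drop out, leaving
$$
J_A=Q_{i[H,A]}-\varepsilon\sum_{p\ge2}h_p\,\partial_A\Lambda_p,\qquad \Lambda_p=\sum_n\mathsf L_p(|z_n|^2), \tag{5}
$$
with $h_p=(-1)^p\Gamma(1+\alpha)\binom{1+\alpha}{p}$. The reflection formula for $\Gamma$ and Stirling's formula give, uniformly in $\alpha$,
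$$
h_2\asymp\alpha,\qquad |h_p|\le C\alpha\ \ (p<\alpha_0+2),\qquad |h_p|\asymp|\sin\pi\alpha|\,p^{-2-\alpha}\ \ (p\ge\alpha_0+2). \tag{6}
$$

We use standard facts on the Hermite (Wiener chaos) decomposition [15]. For unit vectors $e,e'$,
$$
\big\langle \mathsf L_p(|(e,z)|^2)\,\mathsf L_{p'}(|(e',z)|^2)\big\rangle=\delta_{pp'}\,|(e,e')|^{2p}. \tag{7}
$$
The function $\mathsf L_p(|(e,z)|^2)$ has Hermite degree $2p$, and $\partial_A$ preserves this degree. Hence the terms of (5) are orthogonal. If $F=\sum F_p$ with $F_p$ of Hermite degree $2p$, then $\|\nabla F\|^2=4\sum p\|F_p\|^2$.

The second tool is a pair of variational bounds, of the kind used in [12,16]. If $\mu$ is the spectral measure of $J_A$, then $\sigma_\tau=\int\tau(1+\tau^2\omega^2)^{-1}d\mu(\omega)$. The Cauchy–Schwarz inequality in the spectral representation gives
$$
\frac{\langle J_Av\rangle^2}{\tau^{-1}\|v\|^2+\tau\|\mathcal Gv\|^2}\ \le\ \sigma_\tau(A)\ \le\ \tau^{-1}\|u\|^2+\tau\|J_A-\mathcal Gu\|^2 \tag{8}
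$$
for all real $C^1$ functions $u,v$ with polynomially bounded gradients.

The third tool is a bound that is uniform in $N$. For a polynomial $F$ of degree at most $d$,
$$
\|\partial_HF\|\le Cd\|F\|,\qquad \|\mathcal NF\|\le C\alpha d^C\|F\|. \tag{9}
$$
The first inequality holds because $H$ is bounded. For the second, write $F=\sum_SF_S$, where $F_S$ depends on the sites in $S$ and has zero mean in each of their variables. Only $|S|\le d$ occurs. The operator $\mathcal N$ preserves this orthogonal decomposition, and at most $d$ of its terms act on $F_S$. Each term is bounded pointwise by $C\alpha(1+|z_n|^2)^{\alpha_0+1}|\nabla_nF_S|$. On polynomials of degree $d$, differentiation and multiplication by a coordinate have Gaussian norm at most $C\sqrt d$. This proves (9).

We turn to the lower bound in (4). Fix an admissible $A$, put $\sigma=\sigma_\tau(A)$, and decompose
$$
A\delta_n=a_n\delta_n+b_nH\delta_n+\xi_n,\qquad \xi_n\perp\delta_n,\ H\delta_n .
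$$
The first two terms correspond to the local norm and energy. Outside $I$ we have $b_n=0$ and $\xi_n=0$, while $a_n$ is 0 on the left and 1 on the right.

The symmetry $A_{n+1,n}=A_{n,n+1}$ gives $|b_{n+1}-b_n|\le\|\xi_n\|+\|\xi_{n+1}\|$. Moreover,
$$
\begin{aligned}
[H,A]_{n+1,n}&=(HA)_{n+1,n}-(HA)_{n,n+1}\\
&=a_n-a_{n+1}+(b_n-b_{n+1})(V_n+V_{n+1})+O(\|\xi_n\|+\|\xi_{n+1}\|).
\end{aligned}
$$
Summing across $I$, we obtain
$$
1\le C\sum_{n\in I}\|\xi_n\|+C\sqrt L\,\|[H,A]\|_{\rm HS}. \tag{10}
$$
It remains to bound the right side in terms of $\sigma$.

For a real vector $\xi$ and a given $p\ge2$, put
$$
Y_n[\xi]=2\mathsf L_p'(|z_n|^2)\,\mathrm{Im}\big(\bar z_n\,(\xi,z)\big).
$$
Then $Y_n[\delta_n]=0$ and $\partial_A\mathsf L_p(|z_n|^2)=Y_n[A\delta_n]$. For $\xi\perp\delta_n$, this function is the derivative of $\mathsf L_p(|(e,z)|^2)$ at $s=0$ along the unit vectors $e\propto\delta_n+is\xi$. So for $\xi\perp\delta_m$ and $\xi'\perp\delta_n$, eq. (7) gives
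$$
\big\langle Y_m[\xi]\;Y_n[\xi']\circ U(t)\big\rangle=\partial_s\partial_{s'}\big|\big(\delta_n+is'\xi',\,U(t)(\delta_m+is\xi)\big)\big|^{2p}\Big|_{s=s'=0}. \tag{11}
$$
Its modulus is at most $Cp^2|U_{mn}(t)|^{2p-2}\|\xi\|\|\xi'\|$. The same bound, without the factor $\|\xi\|$, holds if $Y_m[\xi]$ is replaced by $\mathsf L_p(|z_m|^2)$.

In particular, (11) at $t=0$ and $p=2$ gives $\|\partial_A\Lambda_2\|^2=4Z$, where
$$
Z=\sum_n\|A\delta_n-A_{nn}\delta_n\|^2=\sum_n(2b_n^2+\|\xi_n\|^2).
$$
Use (8) with $v=Q_{i[H,A]}$ and with $v=\partial_A\Lambda_2$. In both cases $\|\mathcal Gv\|\le C\|v\|$ by (9). Hence
$$
\|[H,A]\|_{\rm HS}^2\le C\tau\sigma,\qquad Z\le\frac{C\tau\sigma}{\alpha^2\varepsilon^2}. \tag{12}
$$
Since $\sum\|\xi_n\|\le\sqrt{LZ}$ and $\alpha|\varepsilon|\le1$, eqs. (10) and (12) yield
$$
L\sigma\ge c\,\alpha^2\varepsilon^2/\tau . \tag{13}
$$
This is the lower bound for integer $\alpha$.

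For non-integer $\alpha$ we need to know that a linear wave started at one site does not refocus too well.

**Lemma.** *Fix $t_0>0$. Let $\eta=e^{-C_0\sqrt{\ln T}}$, with $C_0$ large depending on $W$ and $t_0$. For large $T$ and each $n\in I$, with probability at least $1-T^{-3}$,*
$$
|U_{mn}(t)|^2\le1-\eta\qquad\text{for all }m\text{ and all }t_0\le|t|\le2T. \tag{14}
$$

We prove this after completing the lower bound. Let $I'$ be the set of sites of $I$ that satisfy (14). By Markov's inequality, $|I\setminus I'|\le L/T$ with probability at least $1-T^{-2}$. This event does not depend on $A$. Put
$$
p=\lceil\eta^{-2}\rceil,\qquad \mathcal E=\sum_{n\in I'}\|\xi_n\|^2,\qquad Y=\sum_{n\in I'}Y_n[\xi_n],\qquad v=\int\varphi(t/\tau)\,Y\circ U(t)\,dt .
$$
Here $0\le\varphi\le1$ is a fixed smooth function, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

Consider first the diagonal terms of (11) at short times. With $x=(\xi_n,U\delta_n)$ and $y=(\xi_n,U\xi_n)$, they equal
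$$
C_n(t)=2p|U_{nn}|^{2p-2}\big(\mathrm{Re}\,\bar U_{nn}y-|x|^2\big)-4p(p-1)|U_{nn}|^{2p-4}\big(\mathrm{Im}\,\bar U_{nn}x\big)^2 .
$$
We have $|U_{nn}|^2=1-2t^2+O(t^4)$ and $y=\|\xi_n\|^2(1+O(t))$. Because $\xi_n$ is orthogonal to both $\delta_n$ and $H\delta_n$, we also have $|x|\le Ct^2\|\xi_n\|$.

Choose $t_0\le\frac13$ so small that, for $|t|\le t_0$,
$$
e^{-3t^2}\le|U_{nn}|^2\le e^{-t^2},\qquad \mathrm{Re}\,\bar U_{nn}y-|x|^2\ge\tfrac12\|\xi_n\|^2 .
$$
The first term of $C_n$ then integrates to order $\sqrt p\,\|\xi_n\|^2$, and the second to $O(p^{-1/2})\|\xi_n\|^2$. Thus
$$
c\sqrt p\,\|\xi_n\|^2\le\int_{-t_0}^{t_0}C_n\,dt\le\int_{-t_0}^{t_0}|C_n|\,dt\le C\sqrt p\,\|\xi_n\|^2 . \tag{15}
$$

In all other terms with $n\in I'$ and $|t|\le2T$, we have $|U_{mn}|^2\le1-\eta$. This follows from (14) for $|t|\ge t_0$, and from unitarity for $|t|\le t_0$ and $m\ne n$. By the choice of $p$,
$$
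p^2|U_{mn}|^{2p-2}\le T^{-10}|U_{mn}|^2 .
$$
The matrix $|U_{mn}|^2$ is doubly stochastic and so has norm one. Sums of these terms over $m,n$ are therefore bounded by the $\ell^2$ norms of their coefficients.

Now write
$$
\partial_A\Lambda_p=\sum_mY_m[\xi_m]+\sum_mb_m\,\partial_H\mathsf L_p(|z_m|^2).
$$
When the second sum is paired with $v$, move $\partial_H$ onto $v$ and use
$$
\partial_Hv=-\tau^{-1}\int\varphi'(t/\tau)\,Y\circ U(t)\,dt .
$$
This integral involves only $|t|\ge t_0$, where all terms are small. Together with (15), we get
$$
\langle v\,\partial_A\Lambda_p\rangle\ge c\sqrt p\,\mathcal E-CT^{-9}\sqrt{\mathcal EZ},\qquad
\|v\|^2\le C\tau\sqrt p\,\mathcal E,\qquad
\|\partial_Hv\|^2\le C\tau^{-1}\sqrt p\,\mathcal E .
$$
By (9), also $\|\varepsilon\mathcal Nv\|\le p^C\|v\|/T$. As $\tau\le T$, the denominator in (8) is at most $p^C\mathcal E$. Only the term of order $p$ in (5) overlaps with $v$. So (6) and (8) give
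$$
\sqrt{\mathcal E}\le\frac{p^C\sqrt\sigma}{|\varepsilon\sin\pi\alpha|}+CT^{-9}\sqrt Z .
$$

The remaining sites contribute $\sum_{n\in I\setminus I'}\|\xi_n\|\le\sqrt{LZ/T}$. By (12), both $\sqrt{Z/T}$ and $\|[H,A]\|_{\rm HS}$ are at most $C\sqrt\sigma/(\alpha|\varepsilon|)$. Since $|\sin\pi\alpha|\le\pi\alpha$, substitution in (10) yields
$$
L\sigma\ge p^{-C}\varepsilon^2\sin^2\pi\alpha .
$$
Combined with (13), this is the lower bound in (4).

We now prove the Lemma. The idea is that a near-perfect revival forces many eigenvalues to lie close to an arithmetic progression. Aizenman and Warzel [17] bounded the probability of such multi-level events by a change of variables and root counting, under a nondegeneracy condition on the squared eigenfunctions (for two levels see also [18]). We follow their method, and supply a form of nondegeneracy that holds for every bounded potential.

Relabel the site $n$ as 0, and put $w_k=\Phi_k(0)^2$. Take an integer $1\le r\le L/80$ and the window $\Omega=\{-10r+1,\dots,10r\}$. The gradient of $E_k$ with respect to the potential in this window is $G_k=(\Phi_k(j)^2)_{j\in\Omega}$.

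Set $\kappa=e^{-C_1r}$ with $C_1$ large. We claim that, for every set of modes $\mathcal K$ with $\sum_{k\notin\mathcal K}w_k\le\kappa$ and every subspace $\mathcal Y\subset\mathbb R^\Omega$ of dimension at most $r$,
$$
\sum_{k\in\mathcal K}\mathrm{dist}(G_k,\mathcal Y)\ge\kappa . \tag{16}
$$

Let $P$ be the orthogonal projection on $\mathcal Y$. For the squared norm $\|f\|^2+\kappa^{-2}\|Pf\|^2$, the Gram determinant of $\delta_1,\dots,\delta_{10r}$ is at most $(1+\kappa^{-2})^r$. One of their Gram–Schmidt vectors, $f_+$, therefore satisfies
$$
\|f_+\|\le\gamma,\qquad\|Pf_+\|\le\kappa\gamma,\qquad \gamma=2\kappa^{-1/10}.
$$
Its rightmost nonzero entry is 1. The same construction with $\delta_0,\delta_{-1},\dots,\delta_{-10r+1}$ gives $f_-$, whose leftmost nonzero entry is 1.

Put $F_\pm(k)=(f_\pm,G_k)$. Since $\sum_k\|G_k\|\le20r$,
$$
\sum_{k\in\mathcal K}|F_\pm(k)|\le\gamma\Big(\sum_{k\in\mathcal K}\mathrm{dist}(G_k,\mathcal Y)+20r\kappa\Big). \tag{17}
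$$

By the eigenvalue recursion, $F_\pm(k)$ are quadratic forms in $\Phi_k(1)$ and $\Phi_k(0)$. Their coefficients are polynomials in $E_k$, bounded on the spectrum by $K=\gamma e^{Cr}$. In $F_+$, the coefficient of $\Phi_k(1)^2$ is monic and has strictly higher degree than the other two. In $F_-$, the same holds for the coefficient of $\Phi_k(0)^2$.

The resultant $R(E)$ of the two forms is their $4\times4$ Sylvester determinant. Its unique term of top degree is the product of the squares of these two coefficients. Hence $R$ is monic, of degree at most $80r$. The vector $R(H)\delta_0$ then has the entry 1 at the site $\deg R$, so
$$
\sum_kw_kR(E_k)^2\ge1 .
$$
The determinant formula and Cramer's rule for the Sylvester matrix give
$$
|R(E_k)|\le24K^4,\qquad w_k|R(E_k)|\le12K^3\big(|F_+(k)|+|F_-(k)|\big).
$$

Now $K^8\le e^{Cr}\kappa^{-4/5}$. For large $C_1$, the modes outside $\mathcal K$ thus contribute at most $\frac12$ to $\sum w_kR(E_k)^2$. It follows that $\sum_{\mathcal K}(|F_+|+|F_-|)\ge cK^{-7}$. By (17), the left side of (16) is at least $cK^{-8}-20r\kappa$. This exceeds $\kappa$ for large $C_1$, which proves the claim.

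Applying (16) successively to the spans of the vectors already chosen, we find
$$
\sum_{k_1,\dots,k_r\in\mathcal K}\mathrm{Vol}(G_{k_1},\dots,G_{k_r})\ge\kappa^r . \tag{18}
$$
By the Cauchy–Binet formula, each volume is at most the sum of the absolute Jacobians of the maps $V_S\mapsto(E_{k_1},\dots,E_{k_r})$, over subsets $S\subset\Omega$ of size $r$.

Fix the potential outside $S$ and prescribe $r$ energies. The equations $\det(H-E_i)=0$ have degree at most $r$ in $V_S$, so by Bézout's theorem they have at most $r^r$ nondegenerate solutions. The spectrum is simple, so each solution determines the labels $k_i$. Nondegeneracy is equivalent to a nonzero Jacobian. The area formula therefore gives, for any Borel set $\Sigma$,
$$
\mathbb E\sum_{E_{k_1},\dots,E_{k_r}\in\Sigma}\mathrm{Vol}(G_{k_1},\dots,G_{k_r})\le2^{20r}\big(r|\Sigma|/W\big)^r . \tag{19}
$$

Fix $t\ge t_0$, a phase $\phi$ and a small $\zeta$. Let
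$$
\Sigma=\{E:\ |E|\le2+W/2,\ |e^{-itE}-e^{i\phi}|\le\sqrt\zeta\},
$$
so that $|\Sigma|\le C\sqrt\zeta$ uniformly in $t$. If $\|(U(t)-e^{i\phi})\delta_0\|\le\zeta$, the modes outside $\Sigma$ have total weight at most $\zeta$.

Choose $r=\lfloor c\ln(1/\zeta)\rfloor$ so that $Cr/\kappa\le\zeta^{-1/4}$. Then $\zeta\le\kappa$, and (18), (19) and Markov's inequality give
$$
\mathbb P\big(\|(U(t)-e^{i\phi})\delta_0\|\le\zeta\big)\le\big(Cr\sqrt\zeta/\kappa\big)^r\le e^{-c\ln^2(1/\zeta)} . \tag{20}
$$

Finally, suppose that (14) fails at a time $t$, which we may take positive. The matrix $U$ is symmetric, so $|U_{00}(2t)|=|\sum_mU_{m0}(t)^2|>1-2\eta$. The event in (20), with $\zeta=C\sqrt\eta$, then occurs at some point of a grid of spacing $\sqrt\eta$ in time and phase. The grid has at most $CT/\eta$ points. For large $C_0$ the union bound is below $T^{-3}$. The condition $r\le L/80$ holds because $r=O(\sqrt{\ln T})$. This proves the Lemma.

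It remains to prove the upper bound in (4). As in [12,13], we place the barrier where resonances are weak. Take a box $B\subset I$ of $2\ell$ sites, with $\ell=\lceil C_2\ln T\rceil$. From now on $E_k,\Phi_k$ belong to the restriction $H_B$. Let $g$ be the projection on the right half of the box, and put
$$
q_k=(\Phi_k,g\Phi_k),\qquad \bar g=\sum_kq_k\,\Phi_k\Phi_k^{\mathsf T}.
$$
Let $A$ equal 0 to the left of $B$, $\bar g$ on $B$, and 1 to its right. This matrix is admissible.

We use the Kunz–Souillard bound [2]: for every $W>0$, uniformly in the box,
$$
\mathbb E\sum_k|\Phi_k(n)\Phi_k(m)|\le Ce^{-c|n-m|}.
$$
For large $C_2$ it follows that, with probability at least $0.9$,
$$
\sum_k|\Phi_k(n)\Phi_k(m)|\le T^{-6}\qquad\text{whenever }|n-m|\ge\ell/2 . \tag{21}
$$

Let $n$ lie at distance less than $\ell/2$ from an end of $B$. Summing over the sites $m$ of the opposite half, we get
$$
\|(\bar g-g)\delta_n\|^2\le\sum_{m}\sum_k\Phi_k(n)^2\Phi_k(m)^2\le\ell T^{-12}. \tag{22}
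$$
Only the two boundary bonds contribute to $[H,A]$. Hence $\|[H,A]\|_{\rm HS}^2\le C\ell T^{-12}$.

The nonlinear current is $\varepsilon j$, where
$$
j=-2\sum_{n,m\in B}(\bar g-g)_{nm}\,(|z_n|^{2\alpha}-1)\,\mathrm{Im}(\bar z_nz_m).
$$
Define $u=-\int_0^\infty e^{-t/\tau}\,j\circ e^{-itH_B}\,dt$, so that $\partial_{H_B}u=j+u/\tau$. Then
$$
J_A-\varepsilon\mathcal Gu=Q_{i[H,A]}-\varepsilon u/\tau-\varepsilon\,\partial_{H-H_B}u-\varepsilon^2\mathcal Nu . \tag{23}
$$

In the Gaussian $L^4$ norm, $\|\nabla_nj\|_4\le C\alpha\sqrt\ell\,\|(\bar g-g)\delta_n\|$. It follows that $\|\nabla u\|_4\le\alpha\tau\ell^C$. The derivative of $u$ at an end of the box is smaller by a factor $T^{-6}$: for each $n$, either the propagator from that end to $n$ is small by (21), or $\nabla_nj$ is small by (22). Thus $\|\partial_{H-H_B}u\|\le\alpha\ell^CT^{-5}$.

To bound the last term of (23), split according to whether $\max_B|z_n|\le\ell$. The complementary event has probability at most $2\ell e^{-\ell^2}$, and on it we use Hölder's inequality. This gives
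$$
\|\mathcal Nu\|^2\le\alpha^2\ell^C\|\nabla u\|^2+\alpha^4T^{-4}.
$$
Recall that $\alpha|\varepsilon|=1/T$ and $\tau\le T$. The right side of (8), with trial function $\varepsilon u$, is therefore at most
$$
\ell^C\varepsilon^2\Big(\frac{\alpha^2}\tau+\frac1\tau\sum_{p\ge2}p\,\|u_p\|^2\Big), \tag{24}
$$
where $u_p$ is the component of $u$ of Hermite degree $2p$.

For a tuple $\mathbf k=(k_1,\dots,k_{2p})$ and a site $n$, set
$$
X=\sum_{i\le p}(E_{k_i}-E_{k_{p+i}}),\qquad X'=\sum_{i\le p}(q_{k_i}-q_{k_{p+i}}),\qquad w=\prod_{i\le2p}\Phi_{k_i}(n)^2 .
$$
By (7), the part of $\Lambda_p$ in the box is represented isometrically by the tensor with entries $\sum_n\prod_i\Phi_{k_i}(n)$. On it, $\partial_{H_B}$ and $\partial_{\bar g}$ act as multiplication by $iX$ and $iX'$, up to a common sign. The Cauchy–Schwarz inequality in $n$ yields
$$
\frac{\|u_p\|^2}\tau\le2\ell\,h_p^2\,s_p,\qquad s_p=\sum_{n\in B}\sum_{\mathbf k}w\,\frac{\tau X'^2}{1+\tau^2X^2}. \tag{25}
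$$

The choice of $\bar g$ makes $X'$ the derivative of $X$ along the line $V+sg$. The cube of potentials is foliated by such lines, each entering through one of $\ell$ faces. So the expectation of a nonnegative quantity is at most $\ell/W$ times the supremum of its integrals over these segments. We apply this in two ways.

First let $p<\alpha_0+2$. The numbers $X$ are the eigenvalues of a matrix of size $(2\ell)^{2p}$ that is affine in $s$. Almost every value is therefore attained at most $(2\ell)^{2p}$ times in total. A change of variables gives
$$
\int\sum_{\mathbf k}\frac{|X'|\,ds}{\sqrt{\tau^{-2}+X^2}}\le C(2\ell)^{2p}\ln(C\tau)\le\ell^C .
$$
The quantity $s_p$ is at most $2\ell/\tau$ times the square of this integrand. Hence, with probability at least $0.9$,
$$
s_p\le\ell^C/\tau\qquad\text{for all }p<\alpha_0+2 . \tag{26}
$$

Next let $p$ be arbitrary. Let $\chi(E,s)$ be the characteristic polynomial of $H_B+sg$, and $\chi_n$ its principal minor at $n$. A transversal solution of $\Phi_k(n)^2=y$ gives an isolated solution $(E,s)$ of
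$$
\chi=0,\qquad \chi_n=y\,\partial_E\chi .
$$
By Bézout's theorem there are at most $4\ell^2$ of these. Integration over $y\in[0,1]$ gives $\sum_k\int|\partial_s\Phi_k(n)^2|\,ds\le4\ell^2$.

The summand of $s_p$ equals $wX'\,\partial_s\arctan(\tau X)$. We integrate by parts, using
$$
|X'|\le p,\qquad \sum_{\mathbf k}w=1,\qquad \sum_{\mathbf k}\int|\partial_s(wX')|\,ds\le Cp^2\ell^3 .
$$
The last inequality follows from the preceding bound, since $q_k$ is a sum of $\ell$ terms $\Phi_k(m)^2$. We obtain $\mathbb E\,s_p\le C\ell^5p^2$.

We also have $s_p\le\ell\tau p$, because under the weights $w$ the variable $X'$ is a sum of $p$ independent centered terms, each of variance at most $\frac12$. Use the first bound for $p\le\tau$ and the second for $p>\tau$. Then, with probability at least $0.9$,
$$
\sum_pp^{-3}s_p\le\ell^C . \tag{27}
$$

Call a box *good* if (21), (26) and (27) hold. This has probability at least $\frac12$ and depends only on the potential in the box. By (6) and (25), for a good box the expression (24) is at most $\ell^C\varepsilon^2(\sin^2\pi\alpha+\alpha^2/\tau)$.

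Place $\lfloor L/(2\ell+2)\rfloor$ boxes in $I$ so that they remain disjoint when their neighboring sites are added. Except with probability $e^{-c\ln^2T}$, the number $M$ of good boxes is at least $cL/\ell$.

Average $A$ and $u$ over the good boxes. The averaged $A$ is admissible. The functions $u$ and $J_A-\varepsilon\mathcal Gu$ of different boxes are centered and independent, so the bound (8) gains a factor $1/M$. Thus
$$
D_\tau\le\ell^C\varepsilon^2\big(\sin^2\pi\alpha+\alpha^2/\tau\big).
$$
The two exceptional probabilities sum to less than $1/T$, and the Theorem is proved.

We can now compare the candidates A–C. At fixed $\alpha$ and $\beta\neq0$, as $\rho\to0$, eq. (4) gives with probability tending to one
$$
D_T=\begin{cases}\rho^{2\alpha+o(1)},&\alpha\ \text{not an integer (law A)},\\[2pt] \rho^{3\alpha+o(1)},&\alpha\ \text{an integer (law B)}.\end{cases} \tag{28}
$$
Law C does not occur at this time scale.

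The spectral formula for $\sigma_\tau$ shows that $\tau D_\tau$ is nondecreasing. Hence $D_\tau\ge(T/\tau)D_T$ for all $\tau\ge T$. For non-integer $\alpha$ this excludes law C for every $\tau\le T^b$ with fixed $b<3$.

Law A was disfavored numerically in [5], where five of the eight indices were non-integer. There is no contradiction, because (4) is asymptotic in $T$. With $\beta=1$ and unit norm spread over all 1024 sites, those five indices give $T\le64$.

The bounds are uniform as $\alpha\to0$. To reconcile (2) with Anderson localization, Mulansky and Pikovsky postulated that the diffusion coefficient vanishes in this limit, in line with the data of [6], and left its form open. At fixed $\beta$ and $\rho$, eq. (4) gives
$$
D_\tau=\alpha^{2+o(1)}\qquad(1\le\tau\le T).
$$
The zero at $\alpha=0$ is the first of the zeros of $\sin^2\pi\alpha$. At the positive integers only the decaying term $\alpha^2/\tau$ remains.

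In summary, the diffusion index at the nonlinear time is now determined for every power and every disorder strength, and it is discontinuous at the integers. For non-integer powers, the golden-rule rate survives at arbitrarily low density up to a subpolynomial factor. The suppression of transport known for polynomial nonlinearities therefore does not set in on this time scale.

These statements concern a homogeneous random state and finite times. If one also assumes (2) with $D=D_T$, the spreading exponents are $\nu=1/(2+2\alpha)$ for non-integer $\alpha$ and $\nu=1/(2+3\alpha)$ for integer $\alpha$. That assumption is not proved here. For integer $\alpha$, the results of [10,13,14] indicate a further slowing down at longer times. For non-integer $\alpha$, it remains open whether $D_\tau$ stays at the level (28) as $\tau\to\infty$.
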